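# The dual of the Coble cubic: a proof by Bézout's theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to give a short proof of a theorem of A. Ortega [O1, O2], conjectured by I. Dolgachev, on rank 3 vector bundles over a curve of genus 2. The theorem relates two hypersurfaces, one from classical projective geometry and one from moduli theory. We begin by describing them.

Let $C$ be any smooth complex projective curve of genus 2. Put $J=\mathrm{Pic}^0(C)$ and $J^1=\mathrm{Pic}^1(C)$, and let $\Theta\subset J^1$ be the curve of effective line bundles. The space $V=H^0(J^1,\mathcal O(3\Theta))$ has dimension 9. We write $|3\Theta|$ and $|3\Theta|^*$ for the spaces of lines in $V$ and in $V^*$, and we regard $J^1$ as embedded in $|3\Theta|^*\simeq\mathbb P^8$.

**Theorem 1** (Coble, Barth).

a) *Exactly one $J[3]$-invariant cubic $\mathcal C=\{F=0\}\subset|3\Theta|^*$ is singular along $J^1$. The partial derivatives of $F$ span the space of quadrics through $J^1$* [C, Be].

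b) *These quadrics cut out $J^1$ as a scheme* [Ba].

The hypersurface $\mathcal C$ is the *Coble cubic*.

Let $\mathcal{SU}_C(r)$ be the moduli space of semistable bundles of rank $r$ and trivial determinant. It is a normal irreducible projective variety. By [R], a semistable bundle $E$ of degree 0 and rank at most 3 has a theta divisor $\Theta_E\subset J^1$, with support
$$\{L\in J^1\mid h^0(C,E\otimes L)>0\}.$$
For $r=2,3$ this gives a morphism $\theta:\mathcal{SU}_C(r)\to|r\Theta|$. Put $\mathcal M=\mathcal{SU}_C(3)$. We use the following results, all of which predate [O1].

**Theorem 2.**

a) *The map $\theta:\mathcal{SU}_C(2)\to|2\Theta|$ is an isomorphism* [NR].

b) *The singular points of $\mathcal M$ are its non-stable points* [NR].

c) *The canonical sheaf of $\mathcal M$ is $\theta^*\mathcal O(-6)$* [DN, BNR].

d) *The map $\theta:\mathcal M\to|3\Theta|$ is finite of degree 2* [L, §V].

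Let $\mathcal B\subset|3\Theta|$ be the branch divisor of this double cover. Here is the statement to be proved.

**Theorem 3** (Ortega). *The divisor $\mathcal B$ is a sextic hypersurface, and it coincides with the dual variety $\mathcal C^*$ of the Coble cubic.*

We know of three earlier proofs.

Ortega computes $\deg\mathcal C^*=6$. She then uses Prym varieties to compare $\mathcal C^*$ and $\mathcal B$ on the fixed planes of the Heisenberg group. She concludes with a computer calculation in the 43-dimensional space of invariant sextics.

Nguyen [N] avoids the computer. He shows that each translate of $\Theta$ spans a $\mathbb P^4$ contained in $\mathcal C$. He constructs a family of semistable bundles on an open subset of this $\mathbb P^4$ and identifies its classifying map with the dual map. It follows that $\mathcal C^*$ and $\mathcal B$ are singular along a common fivefold, of degree 45. He then compares the two hypersurfaces using the degree of $\mathcal C^*$, the local structure of $\mathcal M$ and the Heisenberg action.

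Rains and Sam [RS] attach to $C$ a trivector in nine variables and use invariant theory. Their method also applies over other fields of characteristic different from 2.

Nguyen's proof is the closest to ours. We owe to it the family of $\mathbb P^4$'s and the observation that the dual map sends them into $\operatorname{Sing}\mathcal B$. Both facts are reproved here in a few lines. The step that appears to be new is to work on the cubic and apply Bézout's theorem to the union of these $\mathbb P^4$'s. This removes the comparison of two sextics altogether. We need neither the degree of $\mathcal C^*$, nor the Heisenberg action, nor the covering involution, nor local models of $\mathcal M$, nor a modular description of the dual map.

*Sketch of the proof.* Let $G$ be the equation of $\mathcal B$, and let $U\subset\mathcal C$ be the union of the $\mathbb P^4$'s. It is a divisor in $\mathcal C$, of degree 27 in $\mathbb P^8$. Substituting the partial derivatives of $F$ into $G$ gives a form of degree 12 that vanishes doubly along $U$. Since
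$$2\cdot27>3\cdot12,$$
this form vanishes on $\mathcal C$. Hence $\mathcal C^*\subset\mathcal B$, and both are irreducible hypersurfaces.

*Organization of the note.* Section 1 contains three textbook facts and the elementary geometry of $\mathcal C$. Section 2 describes $\operatorname{Sing}\mathcal B$, computes the degree of $U$ and proves Theorem 3.

## 1. Preliminaries

### 1.1. Standard facts

**Normal generation** [M]. If $A$ is a line bundle of degree at least $2g+1$ on a smooth projective curve of genus $g$, then $S^2H^0(A)\to H^0(A^2)$ is surjective.

**Reflexivity** [GKZ, Ch. 1]. Let $X$ be an irreducible complex projective hypersurface. The closure of a general fibre of the dual map $X_{\rm sm}\to X^*$ is a linear space, of dimension $\dim X-\dim X^*$.

**Segre classes** [F, §§3.1–3.2]. Let $N$ be a vector bundle of rank $r$ on a smooth projective surface, and let $h=c_1(\mathcal O(1))$ on the bundle of lines in $N$. Then the number $h^{r+1}$ is the degree of the codimension 2 term of $c(N)^{-1}$.

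We also record a remark that will apply to both hypersurfaces.

**Lemma 1.1.1.** *If the partial derivatives of a nonconstant form on $\mathbb P^8$ have a common zero locus of dimension at most 5, then the form is irreducible.*

*Proof.* The partial derivatives of a product $f_1f_2$ of nonconstant forms vanish on $\{f_1=f_2=0\}$, which has dimension at least 6. $\square$

### 1.2. The translates of the theta divisor

For $\xi\in J$, let $t_\xi$ be the translation $L\mapsto L\otimes\xi$ of $J^1$. Then $\Theta_\xi=t_\xi^*\Theta$, and more generally
$$\Theta_{E\otimes\xi}=t_\xi^*\Theta_E,\qquad \Theta_{E\oplus E'}=\Theta_E+\Theta_{E'}.$$
The curves $\Theta_\xi$ are isomorphic to $C$. They are pairwise distinct because the polarization is principal.

Let $W_\xi\subset V$ be the space of sections vanishing on $\Theta_\xi$. Every $\xi$ can be written as $\eta^2$, and the theorem of the square gives $\Theta_{\eta^2}+2\Theta_{\eta^{-1}}\sim3\Theta$. So the divisors of the nonzero elements of $W_{\eta^2}$ are exactly
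$$\Theta_{\eta^2}+t_{\eta^{-1}}^*D,\qquad D\in|2\Theta|. \tag{1}$$
In particular $\dim W_\xi=4$.

Let $P_\xi\subset|3\Theta|^*$ be the linear span of $\Theta_\xi$. It is the space of lines in $W_\xi^\perp\subset V^*$, so $P_\xi\simeq\mathbb P^4$. The bundle $\mathcal O(3\Theta)$ has degree $3\Theta^2=6$ on $\Theta_\xi$, so there it has $h^0=5$ and $h^1=0$. Counting dimensions gives an exact sequence
$$0\to W_\xi\to V\to H^0(\Theta_\xi,\mathcal O(3\Theta))\to0. \tag{2}$$
Thus $\Theta_\xi$ is embedded in $P_\xi$ by a complete linear system of degree 6.

### 1.3. The Coble cubic

By Theorem 1 and Lemma 1.1.1, the form $F$ is irreducible. For $x\in V^*$, the differential $dF_x$ is a linear form on $V^*$, that is, an element of $V$. The dual map is
$$\mathcal D:\mathcal C\smallsetminus J^1\to|3\Theta|,\qquad [x]\mapsto[dF_x],$$
and $\mathcal C^*$ is the closure of its image.

The next lemma is due to Nguyen [N], with a different proof.

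**Lemma 1.3.1.** *For every $\xi\in J$, the space $P_\xi$ is contained in $\mathcal C$.*

*Proof.* By normal generation, the quadrics of $P_\xi$ containing $\Theta_\xi$ form a vector space of dimension $15-11=4$. The five partial derivatives of $f=F|_{P_\xi}$ belong to this space, so $\partial_vf=0$ for some nonzero vector $v\in W_\xi^\perp$.

Therefore $f$ is the pullback of a cubic form $\bar f$ on $\mathbb P^3$ under the projection from $[v]$. The form $\bar f$ vanishes doubly along the image $\Gamma$ of $\Theta_\xi$, hence identically on each chord of $\Gamma$. But $\Gamma$ is an irreducible curve spanning $\mathbb P^3$, so its chords cover a dense subset of $\mathbb P^3$. Thus $\bar f=0$. $\square$

The following is a classical argument for cubics.

**Lemma 1.3.2.** *The variety $\mathcal C^*$ is a hypersurface.*

*Proof.* Suppose not. By reflexivity, a general point of $\mathcal C$ lies on a line $\ell\subset\mathcal C$, not contained in $J^1$, such that $\mathcal D$ is constant on $\ell\smallsetminus J^1$. The partial derivatives of $F$ then restrict on $\ell$ to scalar multiples, not all zero, of one nonzero binary quadratic form.

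By Theorem 1, the scheme $\ell\cap J^1$ has length 2. So $\ell$ is a secant or a tangent line of the smooth surface $J^1$. Such lines cover a set of dimension at most 5, whereas $\dim\mathcal C=7$. $\square$

## 2. Proof of Dolgachev's conjecture

### 2.1. The branch locus of the map $\theta$

Since $\mathcal M$ is normal and $\theta$ is finite of degree 2, the trace-zero part of $\theta_*\mathcal O_{\mathcal M}$ is a reflexive sheaf of rank 1 on $\mathbb P^8$. It is therefore a line bundle $\mathcal O(-\delta)$. So $\mathcal M$ is given by an equation $w^2=G$, where $G$ is a form of degree $2\delta$ on $V$, and $\mathcal B=\{G=0\}$. The canonical sheaf of this double cover is $\theta^*\mathcal O(\delta-9)$. Theorem 2 c) gives $\delta=3$, so $G$ is a sextic.

**Proposition 2.1.1.** *The form $G$ is irreducible. For every $\xi\in J$, it vanishes on $W_\xi$ together with all its first partial derivatives.*

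*Proof.* Apply the Jacobian criterion to $w^2=G$. It shows that the locus $\Sigma\subset|3\Theta|$ where $G$ and its partial derivatives vanish is $\theta(\operatorname{Sing}\mathcal M)$. By Theorem 2 b), this is the image of the non-stable locus.

A non-stable point of $\mathcal M$ is represented by the direct sum of a line bundle $\xi\in J$ and a semistable bundle of rank 2 and determinant $\xi^{-1}$. Writing $\xi=\eta^2$, we see that the non-stable points are the classes of the bundles
$$\eta^2\oplus(E\otimes\eta^{-1}),\qquad \eta\in J,\quad E\in\mathcal{SU}_C(2).$$
Their theta divisors are $\Theta_{\eta^2}+t^*_{\eta^{-1}}\Theta_E$. By Theorem 2 a), these are precisely the divisors (1).

So the cone over $\Sigma$ is $\bigcup_\xi W_\xi$, which proves the second assertion. It also gives $\dim\Sigma\le2+3=5$, so $G$ is irreducible by Lemma 1.1.1. $\square$

### 2.2. Computation of the degree of $U$

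Put $U=\bigcup_{\xi\in J}P_\xi$. As $\xi$ varies, cohomology and base change turns (2) into an exact sequence of vector bundles on $J$,
$$0\to W\to V\otimes\mathcal O_J\to Q\to0,$$
where $W$ has rank 4 and $Q$ has rank 5. The incidence variety
$$\widetilde U=\{(\xi,x)\in J\times|3\Theta|^*\mid x\in P_\xi\}$$
is the bundle of lines in $Q^*$. It is irreducible and projective of dimension 6. The second projection $\pi$ maps it onto $U$.

**Lemma 2.2.1.** *The map $\pi:\widetilde U\to U$ is birational.*

*Proof.* For $\xi'\ne\xi$, the space
$$W_\xi\cap W_{\xi'}\simeq H^0\big(J^1,\mathcal O(3\Theta-\Theta_\xi-\Theta_{\xi'})\big)$$
has dimension 1, since this line bundle is a principal polarization. So $W_\xi+W_{\xi'}$ has dimension 7, and $P_\xi\cap P_{\xi'}$ is a line. (This is also observed in [ABGR, §7].)

Fix $\xi$. As $\xi'$ varies, these lines cover a subset of $P_\xi\simeq\mathbb P^4$ of dimension at most 3. Hence the points of $\widetilde U$ that share their image with another point form a constructible set of dimension at most 5. So $\pi$ is generically injective, and therefore birational. $\square$

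As in Nguyen's computation of $\deg\Sigma$, we now pull back by the isogeny $[2]:J\to J$, $\eta\mapsto\eta^2$, which has degree 16.

**Lemma 2.2.2.** *We have $c_2(W)=27$.*

*Proof.* We let $\eta$ vary in (1). Define $u,v:J\times J^1\to J^1$ by
$$u(\eta,L)=L\otimes\eta^2,\qquad v(\eta,L)=L\otimes\eta^{-1}.$$
The line bundle $u^*\mathcal O(\Theta)\otimes v^*\mathcal O(2\Theta)$ restricts to $\mathcal O(3\Theta)$ on each $\{\eta\}\times J^1$. By the seesaw principle, it is isomorphic to $M\boxtimes\mathcal O(3\Theta)$ for some line bundle $M$ on $J$.

Restrict to $J\times\{L\}$, and identify $J^1$ with $J$ by taking $L$ as origin. Then $u$ and $v$ become $[2]$ and $[-1]$. So $M$ is numerically equivalent to $4\Theta+2\Theta=6\Theta$, and $c_1(M)^2=72$.

Let $\vartheta$ be a section with divisor $\Theta$. The rule $s\mapsto u^*\vartheta\cdot v^*s$ defines a linear map $H^0(\mathcal O(2\Theta))\to H^0(M)\otimes V$. Equivalently, it defines a map of bundles
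$$H^0(\mathcal O(2\Theta))\otimes M^{-1}\to V\otimes\mathcal O_J.$$
By (1), this map is injective on the fibre at each $\eta$, with image $W_{\eta^2}$. Thus $[2]^*W\simeq(M^{-1})^{\oplus4}$, and
$$16\,c_2(W)=\binom42c_1(M)^2=432.\qquad\square$$

**Proposition 2.2.1.** *The variety $U$ has dimension 6 and degree 27.*

*Proof.* By Lemma 2.2.1, $\dim U=6$ and $\deg U=c_1(\pi^*\mathcal O(1))^6$. This number is the codimension 2 term of $c(Q^*)^{-1}=c(W^*)$. It equals $c_2(W^*)=c_2(W)=27$. $\square$

*Remark.* As a check, the same computation gives $c_1(W)^2-c_2(W)=72-27=45$. This is the value found in [N] for the degree of $\Sigma$.

### 2.3. The dual map along $U$

Consider the form of degree 12 on $V^*$ defined by
$$\Phi(x)=G(dF_x).$$

**Lemma 2.3.1.** *The form $\Phi$ and its first partial derivatives vanish on $U$.*

*Proof.* Let $x\in W_\xi^\perp$. By Lemma 1.3.1, $F$ is identically zero on the vector space $W_\xi^\perp$. So $dF_x$ is zero on $W_\xi^\perp$ as well, which means that $dF_x\in W_\xi$. By Proposition 2.1.1, both $G$ and $dG$ vanish at the point $dF_x$. Hence $\Phi(x)=0$, and $d\Phi_x=0$ by the chain rule. $\square$

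**Theorem 2.3.1.** *We have $\mathcal C^*=\mathcal B$.*

*Proof.* Suppose that $\Phi$ does not vanish identically on $\mathcal C$. Since $\mathcal C$ is irreducible, the set $\{F=\Phi=0\}$ has dimension 6. On a general plane $\Pi\subset|3\Theta|^*$, the forms $F$ and $\Phi$ therefore define curves of degrees 3 and 12 with no common component.

By Proposition 2.2.1, $\Pi$ meets $U$ in 27 distinct points. Each of them lies on the first curve by Lemma 1.3.1, and is a multiple point of the second by Lemma 2.3.1. Bézout's theorem gives
$$36=3\cdot12\ \ge\ 2\cdot27=54,$$
a contradiction.

Thus $G(dF_x)=0$ whenever $F(x)=0$, so $\mathcal C^*\subset\mathcal B$. Now $\mathcal C^*$ is a hypersurface by Lemma 1.3.2, and $\mathcal B$ is an irreducible sextic hypersurface by §2.1. They are therefore equal, and Theorem 3 is proved. $\square$

## References

[ABGR] D. Agostini, P. Beri, F. Giovenzana, Á. D. Ríos Ortiz, *Coble duality for Jacobian Kummer fourfolds*, arXiv:2505.14490.

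[Ba] W. Barth, *Quadratic equations for level-3 abelian surfaces*, in Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 1–18.

[Be] A. Beauville, *The Coble hypersurfaces*, C. R. Math. Acad. Sci. Paris 337 (2003), 189–194.

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. reine angew. Math. 398 (1989), 169–179.

[C] A. Coble, *Point sets and allied Cremona groups III*, Trans. Amer. Math. Soc. 18 (1917), 331–372.

[DN] J.-M. Drezet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. 97 (1989), 53–94.

[F] W. Fulton, *Intersection theory*, Springer, 1984.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[L] Y. Laszlo, *Local structure of the moduli space of vector bundles over curves*, Comment. Math. Helv. 71 (1996), 373–401.

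[M] D. Mumford, *Varieties defined by quadratic equations*, in Questions on algebraic varieties (C.I.M.E., 1969), Cremonese, 1970, 29–100.

[N] Nguyen Quang Minh, *Vector bundles, dualities and classical geometry on a curve of genus two*, Internat. J. Math. 18 (2007), 535–558; arXiv:math/0702724. See also arXiv:math/0408318.

[NR] M. S. Narasimhan, S. Ramanan, *Moduli of vector bundles on a compact Riemann surface*, Ann. of Math. 89 (1969), 14–51.

[O1] A. Ortega, *Sur l'espace des modules des fibrés vectoriels de rang 3 sur une courbe de genre 2 et la cubique de Coble*, thesis, Université de Nice, 2003; arXiv:math/0309019.

[O2] A. Ortega, *On the moduli space of rank 3 vector bundles on a genus 2 curve and the Coble cubic*, J. Algebraic Geom. 14 (2005), 327–356.

[R] M. Raynaud, *Sections des fibrés vectoriels sur une courbe*, Bull. Soc. Math. France 110 (1982), 103–125.

[RS] E. M. Rains, S. V Sam, *Vector bundles on genus 2 curves and trivectors*, arXiv:1605.04459.
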